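\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Dfd}{\cD_{\mathrm{fd}}}
\newcommand{\Dsg}{\cD_{\mathrm{sg}}}
\newcommand{\fm}{\mathfrak{m}}
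\newcommand{\fg}{\mathfrak{g}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\df}{\colon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Hom-finite Frobenius models of cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in characteristic zero, the cluster category of a Jacobi-finite quiver with potential is the stable category of a Hom-finite Frobenius category if and only if the potential is rigid. In particular, the cluster category of a weighted projective line has such a model exactly when there are at most three weights. So the model which Barot and Geiss looked for in tubular type $(2,2,2,2)$ does not exist. The main step is a converse to a theorem of Lenzing: a finite dimensional algebra is a factor of a finite dimensional algebra of finite global dimension if and only if its radical consists of sums of commutators.
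\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky~\cite{FZ02} can be studied through triangulated 2-Calabi-Yau categories with cluster-tilting objects. Such categories come from two main sources. Amiot~\cite{Am09} attaches a \emph{cluster category} $\cC_{(Q,W)}$ to every quiver with potential $(Q,W)$ whose Jacobian algebra is finite dimensional. On the other hand, Geiss, Leclerc and Schr\"oer~\cite{GLS06,GLS11} and Buan, Iyama, Reiten and Scott~\cite{BIRS09} work with stable categories of Frobenius categories of finite dimensional modules over preprojective algebras. The second construction is more special, but it carries more structure. Objects have dimension vectors, the projective objects provide frozen variables~\cite{FK10}, and the homological theory of finite dimensional algebras applies to all cluster-tilting objects, reachable or not.

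Throughout, $k$ is an algebraically closed field of characteristic zero. A \emph{Hom-finite Frobenius model} of a $k$-linear triangulated category $\cC$ is a $k$-linear Frobenius exact category $\cE$ with finite dimensional morphism spaces, together with a triangle equivalence $\underline{\cE}\simeq\cC$.

Barot and Geiss~\cite{BG12} categorified the four tubular cluster algebras by the cluster categories $\cC_\XX$ of weighted projective lines $\XX$ of tubular type. For the weight types $(3,3,3)$, $(4,4,2)$ and $(6,3,2)$ their proof passes through a Hom-finite Frobenius model. For the type $(2,2,2,2)$ they report that they could not find one~\cite[Sec.~3.3]{BG12}, and they argue with tagged arcs instead. This raises the question of which cluster categories have such a model. The closest results known to us are the following.
\begin{itemize}
\item[(a)] The categories attached to Weyl group elements have Hom-finite Frobenius models by construction~\cite{BIRS09,GLS11}. They include the cluster categories of acyclic quivers.
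\item[(b)] For acyclic quivers Pressland~\cite{Pr23} found a model with principal coefficients.
\item[(c)] Wu~\cite{Wu23} and Keller and Wu~\cite{KW23} attach a Higgs category to an ice quiver with potential. In general it is only extriangulated, and it need not be Hom-finite.
\end{itemize}

Following Derksen, Weyman and Zelevinsky~\cite{DWZ08}, the potential $W$ is called \emph{rigid} if every oriented cycle of $Q$ is cyclically equivalent to an element of the Jacobian ideal. Our main result says that this condition decides the question.

\begin{theorem}\label{thm:main}
For a Jacobi-finite quiver with potential $(Q,W)$ the following are equivalent:
\begin{itemize}
\item[(a)] $W$ is rigid,
\item[(b)] $\cC_{(Q,W)}$ has a Hom-finite Frobenius model,
\item[(c)] there are a finite dimensional algebra $\Lam$ and a full, extension closed subcategory $\cE\subset\md\Lam$ which is Frobenius, has $\add\Lam$ as its projective objects, and satisfies $\underline{\cE}\simeq\cC_{(Q,W)}$.
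\end{itemize}
\end{theorem}

\begin{remark}\label{rem:main}
{\bf (a)} The implication (b)$\Rightarrow$(a) is a short consequence of the trace method of Lenzing~\cite{Le69}, in the local form due to Igusa, Liu and Paquette~\cite{ILP11}. The no loops theorem was applied to Frobenius categories in the same spirit in~\cite{GLS06,BIRS09}. The substance of the theorem is (a)$\Rightarrow$(c), where a model has to be built without any combinatorial information on $Q$.

{\bf (b)} The proof has three steps. Rigidity forces a class in a Grothendieck group of nilpotent endomorphisms to vanish, and this lets the arrows of $Q$ act by strictly triangular matrices on a model of the Ginzburg dg algebra (Section~\ref{sec:filt}). From this action we construct an algebra of finite global dimension whose derived quotient is the Ginzburg dg algebra (Section~\ref{sec:gldim}). Finally we glue two copies of this algebra along the inverse Serre functor, in order to make projective objects injective (Section~\ref{sec:frob}).

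{\bf (c)} We give no bound on the size of $\Lam$, and we do not treat positive characteristic. The construction uses characteristic zero only in Lemma~\ref{lem:comm}.
\end{remark}

For weighted projective lines and for triangulated surfaces the criterion can be evaluated.

\begin{corollary}\label{cor:wpl}
Let $\XX$ be a weighted projective line with weight sequence $(p_1,\ldots,p_t)$, where $p_i\geq2$. Then $\cC_\XX$ has a Hom-finite Frobenius model if and only if $t\leq 3$. In particular, there is none in tubular type $(2,2,2,2)$.
\end{corollary}

\begin{corollary}\label{cor:surf}
The cluster category of a triangulated connected marked surface, formed with a Jacobi-finite potential of Labardini-Fragoso, has a Hom-finite Frobenius model if and only if the boundary is non-empty. Every quiver in the class $\cP$ of Kontsevich and Soibelman has a cluster category with such a model.
\end{corollary}

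The model also gives information on cluster-tilting objects which are not known to be reachable by mutations.

\begin{corollary}\label{cor:loops}
If $(Q,W)$ is Jacobi-finite and rigid, then the quiver of every cluster-tilting object of $\cC_{(Q,W)}$ has neither loops nor $2$-cycles.
\end{corollary}

Lenzing~\cite{Le69} proved that in a finite dimensional algebra of finite global dimension every element of the radical is a sum of commutators. This property passes to factor algebras. The first two steps of our proof show that it characterizes them.

\begin{theorem}\label{thm:lenzing}
For a finite dimensional algebra $J$ the following are equivalent:
\begin{itemize}
\item[(a)] every element of $\rad J$ is a sum of commutators,
\item[(b)] $J$ is a factor algebra of a finite dimensional algebra of finite global dimension,
\item[(c)] $J\cong A/AeA$ for a finite dimensional algebra $A$ of finite global dimension and an idempotent $e\in A$.
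\end{itemize}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connective dg algebras}

\subsection{Basic notions}
Modules are right modules unless we say otherwise, and $D=\Hom_k(-,k)$. For a dg algebra $A$ we write $\cD(A)$ for the derived category and $\per A$ for the perfect objects. The objects of finite dimensional total cohomology form $\Dfd(A)$. If $A\in\Dfd(A)$, the \emph{singularity category} is $\Dsg(A)=\Dfd(A)/\per A$. We call $A$ \emph{connective} if $A^i=0$ for $i>0$. Then $\cD(A)$ has a standard $t$-structure whose heart consists of the $H^0A$-modules. We write $\cD^{\leq s}$ for the objects with no cohomology in degrees $>s$. The \emph{cocone} of a morphism is its cone shifted by $[-1]$.

For a finite dimensional algebra $J$ let $[J,J]$ be the linear span of the commutators, and consider the condition
\begin{equation}\tag{L}
\rad J\subset[J,J].
\end{equation}
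It says that $\dim J/[J,J]$ is the number of simple modules, so it is Morita invariant. It passes to factor algebras. By definition~\cite[Sec.~6]{DWZ08}, a Jacobi-finite potential is rigid if and only if its Jacobian algebra satisfies~(L). We quote the following result from~\cite[Sec.~1]{ILP11}, applied to the opposite algebra. The case $e=0$ is Lenzing's theorem.

\begin{theorem}[Igusa, Liu, Paquette]\label{thm:ILP}
Let $A$ be a finite dimensional algebra and $e\in A$ an idempotent. If every simple $A/AeA$-module has finite projective dimension over $A$, then $A/AeA$ satisfies {\rm (L)}.
\end{theorem}

\subsection{Admissible dg algebras}\label{ssec:adm}
Let $Q$ be a finite quiver and $F=kQ$ its path algebra, with vertex idempotents $e_i$ and arrow ideal $\fm$. We name the two ends of an arrow $a$ so that $a=e_{a^+}ae_{a^-}$.

\begin{definition}
A connective dg algebra $\Gam$ with an algebra homomorphism $F\to\Gam^0$ is \emph{admissible} if
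\begin{itemize}
\item[(i)] the map $F\to J:=H^0\Gam$ is surjective, and its kernel lies between $\fm$ and a power of $\fm$,
\item[(ii)] the simple $J$-modules $S_i$ are perfect over $\Gam$.
\end{itemize}
In this case $\Dfd(\Gam)\subset\per\Gam$, and we put $\cC_\Gam=\per\Gam/\Dfd(\Gam)$.
\end{definition}

\begin{example}\label{ex:adm}
{\bf (a)} Let $\Gam$ be the complete Ginzburg dg algebra of a Jacobi-finite quiver with potential $(Q,W)$. By~\cite[Sec.~3]{Am09} and~\cite[Appendix]{KY11} it is admissible, and
\begin{equation}\label{eq:CY}
\Hom(S_i,Z[3])\cong D\Hom(Z,S_i)\qquad\text{for }Z\in\per\Gam.
\end{equation}
By definition $\cC_{(Q,W)}=\cC_\Gam$. This category is Hom-finite and 2-Calabi-Yau, and $\Gam$ is a cluster-tilting object in it, with the Jacobian algebra $J$ as endomorphism algebra. The same holds for the uncompleted Ginzburg dg algebra whenever it satisfies~(i), see~\cite{Am09,Ke11}.

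{\bf (b)} Let $J=F/(r_1,\ldots,r_m)$ be a basic finite dimensional algebra, given by its quiver and relations. Add to $Q$ one arrow $\rho_j$ of degree $-1$ for each relation and put $d\rho_j=r_j$. The resulting dg path algebra $\Gam$ has $H^0\Gam=J$. It is admissible, because the kernel of $e_i\Gam\to S_i$ is semi-free on finitely many arrows.
\end{example}

Let $\Gam$ be admissible. For $Z\in\cD(\Gam)$ put $\|Z\|=\sum_{i,t}\dim\Hom(Z,S_i[t])$. This number is finite if $Z$ is perfect.

\begin{lemma}\label{lem:cells}
Let $Z\neq0$ be perfect, with top cohomology $H^{-t}Z$. Then $H^{-t}Z$ is finite dimensional. If $z\df e_l\Gam[t]\to Z$ represents an element outside the radical of $H^{-t}Z$, then $\|\cone z\|=\|Z\|-1$. Consequently $Z$ is a finite iterated extension of shifts of the modules $e_i\Gam$.
\end{lemma}

\begin{proof}
We have $\Hom(Z,S_i[t])=\Hom_J(H^{-t}Z,S_i)$. So $H^{-t}Z$ has a non-zero finite dimensional top, and it is finite dimensional since $\rad J$ is nilpotent. Moreover $\|e_l\Gam\|=1$, and $z$ induces a surjection onto $\Hom(e_l\Gam[t],S_l[t])$. The formula follows from the long exact sequence, and the last claim by induction on $\|Z\|$.
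\end{proof}

We call a dg module \emph{strictly perfect} if it has a finite filtration by dg submodules whose factors are shifts of the $e_i\Gam$. Every perfect module is quasi-isomorphic to a strictly perfect one. Morphisms in $\cD(\Gam)$ from a strictly perfect module are homotopy classes of chain maps.

\subsection{Idempotents}\label{ssec:idem}
Let $A$ be a connective dg algebra with $\per A=\Dfd(A)$. Let $e\in A^0$ be an idempotent and $B=eAe$. Each $X\in\cD(A)$ lies in a triangle
\[
Xe\lten_BeA\to X\to\overline X\to .
\]
The functor $X\mapsto\overline X$ is left adjoint to the inclusion of the objects $Z$ with $Ze\cong0$. If $X\in\Dfd(A)$, then $\overline X$ is bounded above and each of its cohomology groups is finite dimensional. Indeed, $Xe$ has a bounded above semi-free resolution with finitely many generators in each degree.

Let $\cF$ consist of the objects $Z\in\Dfd(A)$ with $Ze\cong0$. Let $\cP_A$ consist of the bounded above objects $Z\in\cD(A)$ such that $Ze\cong 0$ and $\bigoplus_t\Hom(Z,S[t])$ is finite dimensional for all simple modules $S\in\cF$. The next lemma is well known for ordinary algebras, see Kalck and Yang~\cite{KY16}.

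\begin{lemma}\label{lem:idem}
The functors $X\mapsto\overline X$ and $X\mapsto Xe$ induce equivalences
\[
\per A/\thick(eA)\simeq\cP_A\qquad\text{and}\qquad \per A/\cF\simeq\Dfd(B).
\]
Hence $\cP_A/\cF\simeq\Dsg(B)$, and $\overline X$ corresponds to $Xe$. If $X\in\per A$ satisfies $\RHom_A(\overline X,eA)=0$, then $\RHom_B(Xe,B)$ has finite dimensional total cohomology.
\end{lemma}

\begin{proof}
The first functor is fully faithful by Neeman's localization theorem~\cite[Thm.~2.1]{Ne92}. It takes values in $\cP_A$ by adjunction. It is dense by the induction of Lemma~\ref{lem:cells}, where we count only the simple modules in $\cF$ and attach the objects $\overline P$ for indecomposable summands $P$ of $A$.

For $X\in\per A$ let $X_m$ be the cocone of $X\to\tau_{\geq-m}\overline X$. The cone of $X_m\to X$ lies in $\cF$, and there is a triangle $Xe\lten_BeA\to X_m\to\tau_{<-m}\overline X\to$. Thus for $Y\in\per A$ and large $m$ we get
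\[
\Hom_A(X_m,Y)=\Hom_A(Xe\lten_BeA,Y)=\Hom_B(Xe,Ye).
\]
So the second functor is fully faithful. It is dense because its image contains the simple modules. Both $\cP_A/\cF$ and $\Dsg(B)$ are now identified with the quotient of $\per A$ by $eA$ and $\cF$. Finally, if $\RHom_A(\overline X,eA)=0$, then $\RHom_B(Xe,B)\cong\RHom_A(X,eA)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Triangular form of the arrows}\label{sec:filt}

In this section and the next, $\Gam$ is admissible and $J=H^0\Gam$ satisfies~(L). We write $\cD(F,\Gam)$ for the derived category of dg bimodules with $F$ acting on the left and $\Gam$ on the right. The aim of this section is the following.

\begin{proposition}\label{prp:filt}
There is a dg bimodule $Y$, isomorphic to $\Gam$ in $\cD(F,\Gam)$, with a chain of dg sub-bimodules $Y=Y_0\supset Y_1\supset\cdots\supset Y_N=0$ such that for all $s$:
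\begin{itemize}
\item[(a)] $\fm Y_s\subset Y_{s+1}$,
\item[(b)] the $\Gam$-modules $e_iY_s$ are strictly perfect and lie in $\cD^{\leq0}$,
\item[(c)] the map $H^0Y_s\to H^0Y=J$ is injective with image $\rad^sJ$.
\end{itemize}
\end{proposition}

Let $\sigma_i$ be the one dimensional left $F$-module at the vertex $i$ on which the arrows act by zero. For $s\in\mathbb Z$ let $\cT_s\subset\cD(F,\Gam)$ be the smallest strictly full subcategory which is closed under extensions and contains $0$ and all $\sigma_i\otimes e_j\Gam[t]$ with $t\geq s$. Then $\cT_s[1]=\cT_{s+1}\subset\cT_s$, and the union $\cT$ of the $\cT_s$ is a triangulated subcategory. Let $\cN$ be its closure under direct summands. It will be essential that $\Gam$ lies in $\cT$, and not only in $\cN$.

\subsection{Commutators}

\begin{lemma}\label{lem:comm}
Let $R$ be any $k$-algebra. Every homomorphism $\partial$ from the unit group of $R\otimes J$ to an abelian group vanishes on $1+R\otimes\rad J$.
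\end{lemma}

\begin{proof}
Put $\fg=R\otimes\rad J$. This is a nilpotent algebra in characteristic zero, so $1+\fg=\exp\fg$. By the Malcev correspondence, $\exp$ identifies the additive group $\fg/[\fg,\fg]$ with the abelianization of $1+\fg$. Condition~(L) gives
\[
\rad J=[\rad J,\rad J]+\sum_{i\neq j}e_iJe_j .
\]
Since $r\otimes[b,c]=[r\otimes b,1\otimes c]$, the group $\fg/[\fg,\fg]$ is generated by the elements $x=r\otimes b$ with $b\in e_iJe_j$ and $i\neq j$. For such $x$ we have $x^2=0$, and the unit $u=1\otimes(1+e_i)$ satisfies $uxu^{-1}=2x$. Therefore
\[
\exp x=(1+2x)(1-x)=u(1+x)u^{-1}(1+x)^{-1}
\]
is a commutator.
\end{proof}

\subsection{The class of $\Gam$}
The next argument is modelled on the relation between $K_1$ of a tensor algebra and nilpotent endomorphisms, due to Bass and Waldhausen~\cite{Wa78}. We use Thomason's theorem~\cite[Thm.~2.1]{Th97} in the following form. Let $\cT$ be a strictly full triangulated subcategory of an essentially small triangulated category $\cN$, such that every object of $\cN$ is a summand of an object of $\cT$. Then $X\in\cN$ lies in $\cT$ if and only if its class lies in the image of $K_0(\cT)\to K_0(\cN)$.

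\begin{lemma}\label{lem:class}
The bimodule $\Gam$ belongs to $\cT$.
\end{lemma}

\begin{proof}
The standard resolution of left $F$-modules presents $\Gam$ as the cone of
\[
\mu-\xi\df\ \bigoplus_{a}Fe_{a^+}\otimes e_{a^-}\Gam\longrightarrow\bigoplus_iFe_i\otimes e_i\Gam ,
\]
where, on the summand of the arrow $a$, we have $\mu(f\otimes g)=fa\otimes g$ and $\xi(f\otimes g)=f\otimes ag$. The cone of $\mu$ is $\bigoplus_i\sigma_i\otimes e_i\Gam$, which lies in $\cT$.

Let $\mathcal Q$ be the Verdier quotient of the perfect bimodules by $\cN$. An isomorphism of $\mathcal Q$ is a fraction $fs^{-1}$ in which the cones of $f$ and $s$ both lie in $\cN$. Put
\[
\partial(fs^{-1})=[\cone f]-[\cone s]\in K_0(\cN).
\]
By the octahedral axiom, $\partial$ is well defined and additive under composition.

Let $R$ be the endomorphism algebra of $F$ in the quotient of the perfect left $F$-modules by $\thick(\bigoplus_i\sigma_i)$. In this quotient the map $\bigoplus_{a^-=i}Fe_{a^+}\to Fe_i$, given by right multiplication with the arrows, is invertible. Let $a^*\in R$ be the components of its inverse. The functor $-\otimes\Gam$ and left multiplication on $\Gam$ give a ring homomorphism
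\[
R\otimes J\to\End_{\mathcal Q}(F\otimes\Gam).
\]
It sends $1-\sum_aa^*\otimes a$ to the endomorphism which equals $(\mu-\xi)\mu^{-1}$ on the summand $\bigoplus_iFe_i\otimes e_i\Gam$ and the identity on the complement. This element lies in $1+R\otimes\rad J$. So $\mu-\xi$ is invertible in $\mathcal Q$, that is, $\Gam\in\cN$. Moreover Lemma~\ref{lem:comm} gives $[\Gam]=[\cone\mu]$ in $K_0(\cN)$. Thomason's theorem finishes the proof.
\end{proof}

\subsection{Control of degrees}

\begin{lemma}\label{lem:degrees}
If $X\in\cT$ lies in $\cD^{\leq-1}$, then $X\in\cT_1$.
\end{lemma}

\begin{proof}
We have $X\in\cT_s$ for some $s$. After shifting, it suffices to show that an object $X\in\cT_0$ with $H^0X=0$ lies in $\cT_1$.

Let $U$ be a finite direct sum of bimodules $Fe_i\otimes e_j\Gam$, and put $U_n=U/\fm^nU$. For $n'\geq n$ the bimodule $U_n$ and the kernel of $U_{n'}\to U_n$ lie in $\cT_0$. We use two facts.

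(i) \emph{If $X\in\cT$ and $H^0X=0$, then every morphism $U_n\to X$ vanishes on $U_{n'}$ for large $n'$.} The morphism vanishes on $U$, so it factors through $(\fm^nU)[1]$. The left $F$-module $\fm^ne_i$ is projective, hence
\[
\Hom\bigl((\fm^ne_i\otimes e_j\Gam)[1],X\bigr)=\Hom_F\bigl(\fm^ne_i,(H^{-1}X)e_j\bigr).
\]
A power of $\fm$ annihilates $H^{-1}X$. So every such map vanishes on $\fm^{n'}e_i$ for large $n'$.

(ii) \emph{For each $X\in\cT_0$ there is a morphism $U_n\to X$, for some $U$ and $n$, whose cone lies in $\cT_1$.} By the octahedral axiom this property is kept when we compose with $U_{n'}\to U_n$. It is clear for the generators of $\cT_0$: take $n=1$ if $t=0$, and $U=0$ if $t>0$. Let $X'\to X\to X''\to$ be a triangle in $\cT_0$, and let $U'_n\to X'$ and $U''_n\to X''$ be as required. Since $H^0(X'[1])=0$, fact~(i) shows that the second map lifts to $X$ after we enlarge $n$. The cone of the resulting map $U'_n\oplus U''_n\to X$ is an extension of the two given cones.

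Now let $X\in\cT_0$ with $H^0X=0$. By (i) and (ii) we may assume that the zero map $U_n\to X$ has its cone $X\oplus U_n[1]$ in $\cT_1$. Then $X$ is an extension of $U_n[2]$ by this cone, so $X\in\cT_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:filt}]
Choose $\ell$ with $\rad^\ell J=0$. For $0\leq s\leq\ell$ let $X_s$ be the cocone of $\Gam\to J/\rad^sJ$ in $\cD(F,\Gam)$. Thus $X_0=\Gam$ and $X_\ell=\tau_{\leq-1}\Gam$. The cone of $X_{s+1}\to X_s$ is a direct sum of bimodules $\sigma_i\otimes S_j$, and these lie in $\cT$ by Lemma~\ref{lem:cells}. Lemmas~\ref{lem:class} and~\ref{lem:degrees} now give $X_\ell\in\cT_1$. So we can continue the sequence to a tower
\[
0=X_N\to\cdots\to X_1\to X_0=\Gam
\]
in which $X_s\in\cD^{\leq-1}$ for $s\geq\ell$. Each cone in the tower has the form $Z=\bigoplus_i\sigma_i\otimes Z_i$ with strictly perfect $\Gam$-modules $Z_i$.

It remains to realize the tower by inclusions. Suppose that $Y_{s+1}\cong X_{s+1}$ has been constructed. We compute the connecting morphism $Z\to Y_{s+1}[1]$ with the standard resolution of the $\sigma_i$. It is given by $\Gam$-linear maps $h_i\df Z_i\to e_iY_{s+1}$ of degree $1$ and $g_a\df Z_{a^-}\to e_{a^+}Y_{s+1}$ of degree $0$, subject to a cocycle condition. With the appropriate signs, this condition says that $Y_s=Y_{s+1}\oplus Z$ is a dg bimodule for the differential and the action
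\[
\begin{pmatrix}d&h\\0&d\end{pmatrix},\qquad a\mapsto\begin{pmatrix}a&g_a\\0&0\end{pmatrix}.
\]
This extension has the given connecting morphism. So $Y_s\cong X_s$, compatibly with the maps of the tower. Properties (a), (b) and (c) hold by construction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebras of finite global dimension}\label{sec:gldim}

\subsection{Frames}
Functors into dg $\Gam$-modules are meant strictly: they are $k$-linear and take morphisms to chain maps of degree $0$.

\begin{definition}
A \emph{frame} for $\Gam$ consists of a finite dimensional algebra $A$ of finite global dimension, a projective generator $P\oplus K\oplus G$ of $\md A$, and a functor $\Psi$ from $\proj A$ to dg $\Gam$-modules, such that:
\begin{itemize}
\item[(F1)] $P=\bigoplus_{i\in Q_0}P_i$ with $P_i$ indecomposable, and $\Psi P_i$ is strictly perfect and quasi-isomorphic to $e_i\Gam$,
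\item[(F2)] $\Psi K$ is acyclic,
\item[(F3)] $\Psi G$ is perfect and lies in $\cD^{\leq0}$,
\item[(F4)] the map $\Hom_A(P,Z)\to\Hom_{\cD(\Gam)}(\Psi P,\Psi Z)=H^0\Psi Z$ is surjective for $Z=P$ and $Z=G$.
\end{itemize}
\end{definition}

The functor $\Psi$ is the tensor product with a dg bimodule. So it extends to a right exact functor on $\md A$, which we also call $\Psi$. Its left derived functor $\Phi\df\cD(A)\to\cD(\Gam)$ preserves coproducts and $\cD^{\leq0}$, and it sends $\cD^b(\md A)$ to $\per\Gam$.

\begin{lemma}\label{lem:start}
There exists a frame for $\Gam$.
\end{lemma}

\begin{proof}
We use a variant of Auslander's algebra of finite global dimension~\cite{Au71}, compare~\cite{ES19}. Take $Y$ and $N$ from Proposition~\ref{prp:filt}. Consider the category with objects $G_{i,s}$, for $i\in Q_0$ and $0\leq s<N$, and with morphism spaces
\[
\Hom(G_{i,s},G_{j,t})=e_j\bigl(\fm^{\max(t-s,0)}/\fm^{N-s}\bigr)e_i .
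\]
Composition is induced by the multiplication of $F$. Let $A$ be the corresponding algebra, so that the $G_{i,s}$ are its indecomposable projective modules. Put $G_{i,N}=0$.

The element $e_j$ gives a monomorphism $G_{j,t+1}\to G_{j,t}$. Its cokernel $\Delta$ has projective dimension at most one. The space $\Hom(G_{i,s},\Delta)$ is zero for $s>t$, and for $s=t$ it has dimension $\delta_{ij}$. So all composition factors of $\rad\Delta$ belong to vertices $(i,s)$ with $s<t$. By induction on $t$, all simple modules have finite projective dimension.

Put $\Psi G_{i,s}=e_iY_s$, and let morphisms act by left multiplication. This is well defined by Proposition~\ref{prp:filt}(a). Let $P_i=G_{i,0}$ and $K=0$, and let $G$ be the sum of the $G_{i,s}$ with $s>0$. Conditions (F1)--(F3) follow from Proposition~\ref{prp:filt}(b). Condition (F4) follows from~(c), since $\fm^s$ maps onto $\rad^sJ$.
\end{proof}

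\subsection{Adding a vertex}
We shall make a morphism factor through a new projective module. The point is that the algebra stays finite dimensional and of finite global dimension.

\begin{lemma}\label{lem:vertex}
Let $A$ be a finite dimensional algebra of finite global dimension, and let $x\df X\to Y$ be a morphism in $\md A$ with $Y$ projective. There is a finite dimensional algebra $A'$ of finite global dimension with the following properties.
\begin{itemize}
\item[(a)] $\proj A$ is a full subcategory of $\proj A'$, and $\proj A'=\add(A\oplus V)$ for one further object $V$. The inclusion extends to an exact functor $\md A\to\md A'$, which we omit from the notation.
\item[(b)] We have $x=uv$ for morphisms $v\df X\to V$ and $u\df V\to Y$. The map $v$ is injective with one dimensional cokernel $X^+$. For $Z\in\md A$, composition with $u$ is a bijection $\Hom(Y,Z)\to\Hom(V,Z)$. For $Z\in\proj A$, composition with $v$ is a bijection $\Hom(Z,X)\to\Hom(Z,V)$.
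\item[(c)] Let $\Psi$ be a functor from $\proj A$ to dg $\Gam$-modules. Every factorization $\Psi X\to C\to\Psi Y$ of $\Psi x$ defines an extension of $\Psi$ to $\proj A'$ with $\Psi V=C$, in which the two maps are $\Psi v$ and $\Psi u$. The values of $\Psi$ and $\Phi$ on $A$-modules do not change.
\end{itemize}
\end{lemma}

\begin{proof}
Adjoin an object $V$ to $\proj A$ by putting, for $Z\in\proj A$,
\begin{gather*}
\Hom(Z,V)=v\Hom_A(Z,X),\qquad\Hom(V,Z)=\Hom_A(Y,Z)u,\\
\End(V)=k\oplus v\Hom_A(Y,X)u .
\end{gather*}
Here $u$ and $v$ are formal symbols, and composition is defined by the rule $uv=x$. Let $A'=\End(A\oplus V)$.

An $A$-module $Z$ becomes an $A'$-module if we give it the value $\Hom_A(Y,Z)$ at $V$, with $u$ acting as the identity and $v$ acting through $x$. This functor is exact and extends the inclusion of $\proj A$. Statements (b) and (c) follow from the definitions.

The module $X^+$ has finite projective dimension, since $X$ has. For an arbitrary $A'$-module $M$, the natural map from its restriction to $A$, regarded as an $A'$-module, to $M$ is bijective at all objects of $\proj A$. So its kernel and cokernel are direct sums of copies of $X^+$. Hence $M$ has finite projective dimension.
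\end{proof}

Suppose that $A$ belongs to a frame and that $C$ is acyclic. Replacing $K$ by $K\oplus V$ we get a new frame. We say that it arises by \emph{adding a vertex for $x$}. If $\Psi x$ is null-homotopic, then every null-homotopy gives such a factorization, with $C$ the cone of the identity of $\Psi X$.

\subsection{Removing the summand $G$}
We now alternate between adding vertices and tilting. The tilting step is a silting mutation in the sense of~\cite{AI12}.

\begin{proposition}\label{prp:G}
There exists a frame for $\Gam$ with $G=0$.
\end{proposition}

\begin{proof}
Start with any frame. By (F4) there is a morphism $\pi\df P'\to G$ with $P'\in\add P$ such that $H^0\Psi\pi$ is a projective cover of $H^0\Psi G$. Let $\Omega$ be the cocone of $\Psi\pi$. It is perfect, it lies in $\cD^{\leq0}$, and
\[
\Hom(\Omega,S_i[t])\cong\Hom(\Psi G,S_i[t+1])\qquad\text{for }t\geq0 .
\]
We shall construct a frame whose third summand $G'$ satisfies $\Psi G'\cong\Omega$ in $\cD(\Gam)$. After finitely many such steps $\Psi G$ is acyclic, and we can include $G$ in $K$.

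We add vertices of three kinds. This does not change the morphisms between old objects.
\begin{itemize}
\item[(1)] For each $\beta$ in a basis of $\Hom(P,G)$, use (F4) to find $\alpha\df P\to P'$ such that $\Psi(\beta-\pi\alpha)$ is null-homotopic. Add a vertex for $\beta-\pi\alpha$.
\item[(2)] The space $H^0\Omega$ is finite dimensional. By (F4) each of its elements is represented by a pair $(\Psi\alpha,h)$, where $\alpha\df P\to P'$ and $h$ is a null-homotopy of $\Psi(\pi\alpha)$. For each element of a basis, add a vertex for $\pi\alpha$, using this homotopy $h$.
\item[(3)] Finally add a vertex $V_0$ for $0\to G$, where $\Psi V_0$ is acyclic and maps onto $\Psi G$.
\end{itemize}
Let $K'\to G$ be a right $\add K$-approximation for the enlarged $K$, and let
\[
\rho\df P'\oplus K'\to G
\]
be its sum with $\pi$. By (1), $\rho$ is a right $\add(P\oplus K)$-approximation. The map $V_0\to G$ from (3) factors through $\rho$. Hence $\Psi\rho$ is surjective, and $\Hom(\rho,Z)$ is injective for all projective $Z$ by Lemma~\ref{lem:vertex}(b).

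Let $G'$ be the complex $\rho$, placed in degrees $0$ and $1$. Then $T=P\oplus K\oplus G'$ generates $K^b(\proj A)$. We have $\Hom(T,T[1])=0$ because $\rho$ is an approximation, and $\Hom(T,T[-1])=0$ because the maps $\Hom(\rho,Z)$ are injective. So $T$ is a tilting complex, and $\End(T)$ is a finite dimensional algebra of finite global dimension.

For a complex $Z^0\to Z^1$ in $\add T$ put $\Psi'Z=\ker(\Psi Z^0\to\Psi Z^1)$. Null-homotopic maps induce zero on these kernels. Thus $\Psi'$ is a functor on $\add T$, and it agrees with $\Psi$ on $P$ and $K$. Since $\Psi\rho$ is surjective and $\Psi K'$ is acyclic, $\Psi'G'\cong\Omega$ in $\cD(\Gam)$.

It remains to check (F4) for $G'$. Let $V$ be the vertex added in (2) for the pair $(\Psi\alpha,h)$, so that $\pi\alpha=uv$. Choose a lift $u'\df V\to K'$ of $u$. Then $(\alpha,-u'v)$ is a morphism $P\to G'$. The canonical null-homotopy of $\Psi v$ is mapped to $h$ by $\Psi u$. So the class of this morphism in $H^0\Psi'G'\cong H^0\Omega$ is the class of $(\Psi\alpha,h)$.
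\end{proof}

\subsection{Correcting the simple modules}
From now on $G=0$. We take $A=\End(P\oplus K)$ and let $e$ be the idempotent belonging to $K$. By (F2) and (F4), $\Psi$ induces a surjection $A\to J$ which vanishes on $e$, and $H^0\Phi Z=Z\otimes_AJ$ for every module $Z$. The simple $A$-modules annihilated by $e$ are the tops $S_i^A$ of the $P_i$, and $H^0\Phi S_i^A=S_i$. We measure the remaining defect by the perfect modules
\[
E_i=\tau_{\leq-1}\Phi S_i^A .
\]

\begin{proposition}\label{prp:simples}
There exists a frame with $G=0$ and $\Phi S_i^A\cong S_i$ for all $i$.
\end{proposition}

\begin{proof}
We show that $\sum_i\|E_i\|$ can be lowered by one as long as it is positive. Let $j\geq0$ be minimal such that $H^{-j-1}E_i\neq0$ for some $i$, and fix such an $i$. By Lemma~\ref{lem:cells} there is a morphism $z\df e_l\Gam[j+1]\to E_i$ with $\|\cone z\|=\|E_i\|-1$. Put $Z_0=\rad P_i$. We regard $z$ as a morphism to $\Phi S_i^A$, and write $\partial z\df e_l\Gam[j]\to\Phi Z_0$ for its image under the connecting map.

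\emph{Step 1: we represent $\partial z$ by a complex.} For $0\leq t<j$ choose a right $\add K$-approximation $K_t\to Z_t$, and let $Z_{t+1}$ be its kernel. Its cokernel $C_t$ is annihilated by $e$. By the choice of $j$ we have $H^{-m}\Phi C_t=0$ for $1\leq m\leq j$. Since $\Phi K_t=0$, the natural map $\Phi Z_{t+1}[1]\to\Phi Z_t$ is surjective on $H^{-m}$ for these $m$. So the composite
\[
\Hom_A(P_l,Z_j)\to (H^0\Phi Z_j)e_l\to(H^{-j}\Phi Z_0)e_l
\]
is surjective. A preimage of $\partial z$ gives a complex
\[
P_l\to K_{j-1}\to\cdots\to K_0\to Z_0 .
\]
We view it as a morphism $c$ from the complex $P_l\to K_{j-1}\to\cdots\to K_0$, with $P_l$ in degree $-j$, to the module $Z_0$. The image of this complex under $\Phi$ is $e_l\Gam[j]$, and $\Phi c=\partial z$ up to a sign, which we absorb into $c$.

\emph{Step 2: we replace the complex by a module.} Put $K_{-1}=Z_0$ and $X_0=P_l$, and let $x_0\df X_0\to K_{j-1}$ be the first map of the complex. Suppose that $t<j$ and that we have a module $X_t$ with
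\[
\Phi X_t\cong\Psi X_t=\Psi P_l[t],
\]
together with a map $x_t\df X_t\to K_{j-1-t}$ whose composite with the next differential is zero. The map $\Psi x_t$ goes from a strictly perfect module to an acyclic one, so it is null-homotopic. Add a vertex $V_{t+1}$ for $x_t$, with $\Psi V_{t+1}$ the cone of the identity of $\Psi X_t$. Put $X_{t+1}=X_t^+$. Then $\Phi X_{t+1}\cong\Psi X_{t+1}=\Psi P_l[t+1]$, and the composite $V_{t+1}\to K_{j-1-t}\to K_{j-2-t}$ induces the next map $x_{t+1}$.

The new vertices do not change the simple modules annihilated by $e$, because
\[
\Hom(V_{t+1},S_m^A)=\Hom(K_{j-1-t},S_m^A)=0\qquad\text{for all }m\in Q_0.
\]
The module $X_j$ has the projective resolution $P_l\to V_1\to\cdots\to V_j$. The maps $u$ give a chain map from it to the complex of Step~1 which is the identity on $P_l$. Hence $x_j\df X_j\to Z_0$ satisfies $\Phi x_j=\partial z$.

\emph{Step 3: we kill $z$.} Let $x\df X_j\to P_i$ be the composite of $x_j$ with the inclusion. Then $\Phi x=0$, so $\Psi x$ has a null-homotopy $h$. Add a vertex $V$ for $x$, using $h$, and call the new algebra $A'$. Over $A'$ we have a morphism of short exact sequences
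\[
\begin{array}{ccccccccc}
0&\to&X_j&\to&V&\to&X_j^+&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&Z_0&\to&P_i&\to&S_i^A&\to&0 .
\end{array}
\]
As an $A'$-module, $S_i^A$ has dimension two. The right vertical map is injective, and its cokernel is the new simple module $S_i^{A'}$. For $m\neq i$ the module $S_m^A$ stays simple.

Applying $\Phi$ to the right vertical map gives a morphism $z_h\df e_l\Gam[j+1]\to\Phi S_i^A$ with $\partial z_h=\partial z$. We may add to $h$ any chain map $\Psi P_l[j+1]\to\Psi P_i$. This changes $z_h$, up to sign, by the composite of that chain map with $\Psi P_i\to\Phi S_i^A$. So by the long exact sequence we can choose $h$ with $z_h=z$. Then $\Phi S_i^{A'}$ is the cone of $z$. Thus $E_i$ is replaced by the cone of $z\df e_l\Gam[j+1]\to E_i$, and the other $E_m$ are unchanged.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $\Gam$ be an admissible dg algebra such that $H^0\Gam$ satisfies {\rm (L)}. Then there are a finite dimensional algebra $A$ of finite global dimension, an idempotent $e\in A$, and a triangle equivalence
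\[
\cD^b(\md A)/\thick(eA)\simeq\per\Gam .
\]
It sends $(1-e)A$ to $\Gam$, and the simple modules annihilated by $e$ to the $S_i$. Moreover $A/AeA\cong H^0\Gam$.
\end{theorem}

\begin{proof}
Take the frame of Proposition~\ref{prp:simples}, and use the notation of Section~\ref{ssec:idem}. The functor $\Phi$ kills $eA$ and preserves coproducts, so $\Phi X\cong\Phi\overline X$ for all $X$. The map
\[
\Hom(P,Z)\to\Hom(\Phi P,\Phi Z)=H^0\Phi Z
\]
is bijective for all shifts of the $S_i^A$, and hence for all $Z\in\cF$. Both sides are unchanged when $Z$ is replaced by $\tau_{\geq0}Z$. So the map is bijective for $Z=\overline P[t]$ and all $t$. By Lemma~\ref{lem:idem}, $\Hom(P,\overline P[t])$ is the space of morphisms $P\to P[t]$ in the quotient category. The object $P$ generates this category, so $\Phi$ induces a fully faithful functor on it. The functor is dense by Lemma~\ref{lem:cells}. Finally, $A/AeA=H^0\overline A=\Hom(P,\overline P)\cong H^0\Gam$, and this bijection is the algebra homomorphism induced by $\Psi$.
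\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lenzing}]
Clearly (c) implies (b), and (b) implies (a) by Lenzing's theorem. If $J$ is basic, then (a) implies (c) by Theorem~\ref{thm:compact} and Example~\ref{ex:adm}(b). In general, apply this to the basic algebra of $J$ and repeat each $P_i$ with the appropriate multiplicity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Frobenius models}\label{sec:frob}

\subsection{The obstruction}

\begin{proposition}\label{prp:nec}
Let $\cC$ be a triangulated category with a Hom-finite Frobenius model $\cE$, and let $T$ be a cluster-tilting object of $\cC$. Then $J=\End_\cC(T)$ satisfies {\rm (L)}.
\end{proposition}

\begin{proof}
Regard $T$ as an object of $\cE$, and choose a deflation $I_0\to T$ with $I_0$ projective. Let $S$ be a simple $J$-module. Lifting a presentation $J^m\to J\to S\to0$ we obtain a deflation $T^m\oplus I_0\to T$. Let $Z$ be its kernel. Since $T$ is cluster-tilting, there is a conflation $T_1\to T_0\to Z$ whose first two terms lie in $\add(T\oplus I)$ for some projective object $I$. We can take the same $I$ for all $S$, and assume that $I_0$ is a summand of $I$.

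Let $A=\End_\cE(T\oplus I)$, and let $e$ be the idempotent belonging to $I$. An endomorphism of $T$ which factors through a projective object factors through $I_0$, so $A/AeA=J$. We have $\Ext^1_\cE(T\oplus I,T_1)=0$. Hence $\Hom_\cE(T\oplus I,-)$ turns the sequence
\[
0\to T_1\to T_0\to T^m\oplus I_0\to T
\]
into a projective resolution of $S$ over $A$. Now apply Theorem~\ref{thm:ILP}.
\end{proof}

\subsection{Doubling along the inverse Serre functor}\label{ssec:double}
Let $\Gam$, $A$ and $e$ be as in Theorem~\ref{thm:compact}, put $B=eAe$, and assume in addition that $\Gam$ satisfies~\eqref{eq:CY}. By Lemma~\ref{lem:idem} we have
\[
\cP_A\simeq\per\Gam\qquad\text{and}\qquad\cC_\Gam\simeq\cP_A/\cF\simeq\Dsg(B).
\]
This does not yet give a Frobenius model, since the groups $\Ext^t_B(X,B)$ need not vanish for large $t$. We repair this by passing to a triangular matrix algebra.

Let $\Theta=\RHom_A(DA,A)$. As $A$ has finite global dimension, $\Theta$ is a bounded complex of finite dimensional bimodules. The functor $-\lten_A\Theta$ is an autoequivalence of $\cD(A)$, inverse to $\nu=-\lten_ADA$.

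\begin{lemma}\label{lem:M}
There are a bounded complex $M$ of finite dimensional $A$-bimodules, concentrated in degrees $\leq0$, an integer $s$, and a morphism $\eta\df\Theta[s]\to M$ in the derived category of bimodules, such that:
\begin{itemize}
\item[(a)] the cone of $\eta$ lies in $\thick(Ae\otimes eA)$,
\item[(b)] $eMe$ has cohomology in at most one degree.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a bounded above resolution $L\to e\Theta e$ by finitely generated projective $B$-bimodules, and let $L'$ be the subcomplex of the terms of degree $\geq-r$. For large $r$ the cone of $L'\to e\Theta e$ has cohomology only in degree $-r-1$. Let $M$ be a suitable shift of the cone of the induced map $Ae\otimes_BL'\otimes_BeA\to\Theta$.
\end{proof}

\begin{proposition}\label{prp:double}
There are a finite dimensional algebra $\Lam$ and a fully faithful triangle functor $\cC_\Gam\to\Dsg(\Lam)$ with the following property. Every object in its image is isomorphic to a complex $X\in\cD^b(\md\Lam)$ such that $\Hom(X,\Lam[t])=0$ for large $t$.
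\end{proposition}

\begin{proof}
Consider the connective dg algebra, the idempotent and the corner algebra
\[
\tA=\begin{pmatrix}A&M\\0&A\end{pmatrix},\qquad
\tilde e=\begin{pmatrix}e&0\\0&e\end{pmatrix},\qquad
\tB=\tilde e\tA\tilde e=\begin{pmatrix}B&eMe\\0&B\end{pmatrix}.
\]
A dg $\tA$-module is a pair $(X,Y)$ of dg $A$-modules with a map $X\otimes_AM\to Y$. For $Z\in\cD(A)$ put $\iota Z=(Z,0)$. There is a triangle
\begin{equation}\label{eq:tri}
(0,Z\lten_AM)\to(Z,Z\lten_AM)\to\iota Z\to .
\end{equation}
It shows that the simple $\tA$-modules $\iota S$ are perfect, and so are the simple modules $(0,S)$. Thus $\per\tA=\Dfd(\tA)$, and Lemma~\ref{lem:idem} applies to $\tA$ and $\tilde e$. We write $\widetilde\cF$ for the corresponding subcategory $\cF$. The triangle also gives
\begin{equation}\label{eq:hom}
\RHom(\iota Z,(X,Y))\cong\operatorname{cocone}\bigl(\RHom_A(Z,X)\to\RHom_A(Z\lten_AM,Y)\bigr).
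\end{equation}

Let $Z\in\cP_A$. Since $Ze\cong0$, Lemma~\ref{lem:M}(a) shows that $\eta$ induces an isomorphism $Z\lten_A\Theta[s]\cong Z\lten_AM$. We make two claims.

(i) \emph{$\iota Z$ lies in $\cP_{\tA}$.} Let $S\in\cF$ be simple. By~\eqref{eq:hom} we have $\RHom(\iota Z,\iota S)=\RHom_A(Z,S)$. Up to a shift, $\RHom(\iota Z,(0,S))$ is
\[
\RHom_A(Z\lten_A\Theta,S)\cong\RHom_A(Z,\nu S)\cong D\RHom_A(S,Z).
\]
Both complexes have finite dimensional total cohomology. For the second one this follows from~\eqref{eq:CY} and $\cP_A\simeq\per\Gam$.

(ii) \emph{$\RHom(\iota Z,\tilde e\tA)=0$.} We have $\tilde e\tA=(eA,eM)\oplus(0,eA)$. Note that
\begin{equation}\label{eq:orth}
\RHom_A(Z\lten_A\Theta,eA)\cong\RHom_A(Z,D(Ae))\cong D(Ze)=0 .
\end{equation}
By~\eqref{eq:hom} this settles the summand $(0,eA)$. For the other summand we must show that the map
\[
\RHom_A(Z,eA)\to\RHom_A(Z\lten_AM,eM),
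\]
induced by the functor $-\lten_AM$, is invertible. With $\Theta[s]$ in place of $M$ it is invertible, because $\Theta$ gives an equivalence. The natural transformation $\eta$ is invertible at $Z$, and its cone at $eA$ lies in $\thick(eA)$. So the assertion follows from~\eqref{eq:orth}.

The functor $\iota$ has the left adjoint $p\df(X,Y)\mapsto X$, and the counit $p\iota\to\mathrm{id}$ is invertible. By adjunction $p$ sends $\cP_{\tA}$ to $\cP_A$, and by (i) $\iota$ sends $\cP_A$ to $\cP_{\tA}$. Both functors respect $\cF$ and $\widetilde\cF$. So they induce an adjoint pair on the quotients, again with invertible counit. We obtain a fully faithful functor
\[
\cC_\Gam\simeq\cP_A/\cF\longrightarrow\cP_{\tA}/\widetilde\cF\simeq\Dsg(\tB).
\]
By (ii) and Lemma~\ref{lem:idem}, every object in its image is represented by some $X\in\Dfd(\tB)$ for which $\RHom(X,\tB)$ has finite dimensional total cohomology.

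Finally we use Lemma~\ref{lem:M}(b). The sum of the second row of $\tB$ and a suitable shift of the first row is a compact generator of $\cD(\tB)$ without self-extensions in non-zero degrees. Its endomorphism algebra $\Lam$ is finite dimensional. The resulting equivalence $\cD(\tB)\simeq\cD(\Lam)$ respects the perfect objects and the objects of finite dimensional total cohomology. This gives the proposition.
\end{proof}

\subsection{The exact category}
We use the following fact, see Buchweitz~\cite{Bu21} and Orlov~\cite[Prop.~1.21]{Or04}. Let $\Lam$ be a finite dimensional algebra, and let $X,Y\in\md\Lam$ with $\Ext^{>0}_\Lam(X,\Lam)=0$. Then the natural maps
\begin{equation}\label{eq:sg}
\underline{\Hom}_\Lam(X,Y)\to\Hom_{\Dsg(\Lam)}(X,Y),\qquad
\Ext^1_\Lam(X,Y)\to\Hom_{\Dsg(\Lam)}(X,Y[1])
\end{equation}
are bijective.

\begin{theorem}\label{thm:suff}
Let $\Gam$ be an admissible dg algebra which satisfies~\eqref{eq:CY}, and suppose that $\Gam$ is a cluster-tilting object of $\cC_\Gam$. If $H^0\Gam$ satisfies {\rm (L)}, then $\cC_\Gam$ has a model $\cE\subset\md\Lam$ as in Theorem~\ref{thm:main}{\rm (c)}.
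\end{theorem}

\begin{proof}
Take $\Lam$ from Proposition~\ref{prp:double}, and identify $\cC_\Gam$ with its essential image $\cC\subset\Dsg(\Lam)$. Put
\[
\cE=\{X\in\md\Lam\mid X\in\cC\text{ and }\Ext^{>0}_\Lam(X,\Lam)=0\}.
\]
This subcategory contains $\add\Lam$, and it is closed under extensions and syzygies. So it is an exact category with enough projective objects. These are the objects of $\add\Lam$, and they are injective in $\cE$. By~\eqref{eq:sg} the functor $\underline\cE\to\cC$ is fully faithful, and its essential image is closed under extensions.

We show that it is dense. Let $T\in\cC$ be the cluster-tilting object. Taking high syzygies of the complexes provided by Proposition~\ref{prp:double}, we find an $m$ such that $\add T[-m]$ and $\add T[-m-1]$ lie in the essential image. For any $Z\in\cC$ there is a triangle $T_1\to T_0\to Z[m+1]\to$ with $T_0,T_1\in\add T$. So $Z$ is an extension of $T_1[-m]$ by $T_0[-m-1]$, and it lies in the essential image.

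Now let $X\in\cE$. By density there is an $X'\in\cE$ with $X'\cong X[1]$ in $\cC$. Choose an exact sequence $0\to\Omega X'\to I\to X'\to0$ with $I$ projective. Then $X\cong\Omega X'$ in $\underline\cE$, so $X\oplus I_1\cong\Omega X'\oplus I_2$ for some projective modules $I_1$ and $I_2$. The resulting embedding $X\to I\oplus I_2$ has cokernel $X'\oplus I_1\in\cE$. Hence $\cE$ has enough injective objects, and they are exactly the projective ones. So $\cE$ is Frobenius. The equivalence $\underline\cE\to\cC$ sends conflations to triangles, and is therefore a triangle equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $W$ is rigid if and only if the Jacobian algebra satisfies~(L). By Example~\ref{ex:adm}(a), Theorem~\ref{thm:suff} shows that (a) implies (c). It is clear that (c) implies (b), and (b) implies (a) by Proposition~\ref{prp:nec}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
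\section{Applications}

\subsection{Weighted projective lines}

\begin{proof}[Proof of Corollary~\ref{cor:wpl}]
Let $T\in\coh\XX$ be the canonical tilting sheaf and $C=\End_\XX(T)$ the canonical algebra. By~\cite{BKL10}, $T$ is cluster-tilting in $\cC_\XX$, and its endomorphism algebra there is the trivial extension
\[
J=C\ltimes E,\qquad E=\Ext^2_C(DC,C)\cong\Ext^2_{C^e}(C,C^e).
\]
By~\cite[Sec.~4]{Am09} and~\cite[Sec.~6]{Ke11}, $\cC_\XX\simeq\cC_\Gam$ for a Ginzburg dg algebra $\Gam$ as in Example~\ref{ex:adm}(a) with $H^0\Gam=J$. In view of Proposition~\ref{prp:nec} and Theorem~\ref{thm:suff}, we have to decide when $J$ satisfies~(L).

The quiver of $C$ has no oriented cycles, so $\rad C\subset[C,C]$. Hence $J$ satisfies (L) if and only if $E/[C,E]=0$. The bimodule $C$ has projective dimension at most two, so $\Ext^2_{C^e}(C,-)$ is right exact. It follows that $E/[C,E]\cong\HH^2(C)$.

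For $t\leq2$ the algebra $C$ is hereditary, and $\HH^2(C)=0$. Let $t\geq3$. The $t$ arms of the quiver give pairwise linearly independent elements $X_1,\ldots,X_t$ of the two dimensional space $V\subset C$ of paths from the source to the sink. The relations form the kernel $R$ of the map $k^t\to V$, $\rho\mapsto\sum_i\rho_iX_i$. Since $p_i\geq2$, no other path is parallel to an arrow. So the minimal bimodule resolution shows that $\HH^2(C)$ is the quotient of $\Hom_k(R,V)$ by the span of the $t$ maps $\rho\mapsto\rho_iX_i$. These maps sum to zero, and therefore
\[
\dim\HH^2(C)\geq2(t-2)-(t-1)=t-3 .
\]
For $t=3$ the space $R$ is spanned by a vector with three non-zero entries. Then the three maps span $\Hom_k(R,V)$, and $\HH^2(C)=0$.
\end{proof}

\subsection{Surfaces and the class $\cP$}

\begin{proof}[Proof of Corollary~\ref{cor:surf}]
For a surface with non-empty boundary the potentials are Jacobi-finite and rigid by Labardini-Fragoso~\cite{La09}. For a closed surface the Jacobi-finite ones are not rigid, by Ladkani~\cite{Lad12}. The class $\cP$ is generated from the quiver with one vertex by mutations and triangular extensions. Each of its members has a rigid Jacobi-finite potential, see~\cite[Sec.~8.4]{KS08} and~\cite[Sec.~4]{Lad13}. Now apply Theorem~\ref{thm:main}.
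\end{proof}

\subsection{Arbitrary cluster-tilting objects}
The following argument is a variant of the one used in~\cite{GLS06} for preprojective algebras.

\begin{proof}[Proof of Corollary~\ref{cor:loops}]
Let $T=\bigoplus_iT_i$ be any basic cluster-tilting object, and write $J'=\End(T)=kQ'/I$ with $I\subset\fm^2$. By Theorem~\ref{thm:main} and Proposition~\ref{prp:nec}, $J'$ satisfies~(L). The coefficient of a loop would be a linear form on $kQ'$ which vanishes on $I$ and on all commutators, but not on $\fm$. So $Q'$ has no loops.

The two exchange triangles of $T_i$ now give an exact sequence
\[
\Hom(T,U')\to\Hom(T,U)\to\Hom(T,T_i)\to S_i\to0
\]
with $U,U'\in\add(T/T_i)$. Hence $\Ext^2_{J'}(S_i,S_i)=0$. This means that $e_iIe_i\subset\fm I+I\fm\subset\fm^3$ for all $i$. If $ab$ were a $2$-cycle, the sum of the coefficients of $ab$ and $ba$ would again be a linear form which vanishes on $I$ and on all commutators, but not on $\fm$. This contradicts~(L).
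\end{proof}

\begin{thebibliography}{BIRS09}

\bibitem[AI12]{AI12} T.~Aihara, O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012).

\bibitem[Am09]{Am09} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

\bibitem[Au71]{Au71} M.~Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, 1971.

\bibitem[BG12]{BG12} M.~Barot, C.~Geiss, \emph{Tubular cluster algebras I: categorification}, Math. Z. 271 (2012).

\bibitem[BKL10]{BKL10} M.~Barot, D.~Kussin, H.~Lenzing, \emph{The cluster category of a canonical algebra}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[BIRS09]{BIRS09} A.~Buan, O.~Iyama, I.~Reiten, J.~Scott, \emph{Cluster structures for 2-Calabi-Yau categories and unipotent groups}, Compos. Math. 145 (2009).

\bibitem[Bu21]{Bu21} R.-O.~Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

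\bibitem[DWZ08]{DWZ08} H.~Derksen, J.~Weyman, A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).

\bibitem[ES19]{ES19} \"O.~Eir\'iksson, J.~Sauter, \emph{Quiver-graded Richardson orbits}, Comm. Algebra 47 (2019).

\bibitem[FZ02]{FZ02} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).

\bibitem[FK10]{FK10} C.~Fu, B.~Keller, \emph{On cluster algebras with coefficients and 2-Calabi-Yau categories}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[GLS06]{GLS06} C.~Geiss, B.~Leclerc, J.~Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006).

\bibitem[GLS11]{GLS11} C.~Geiss, B.~Leclerc, J.~Schr\"oer, \emph{Kac-Moody groups and cluster algebras}, Adv. Math. 228 (2011).

\bibitem[ILP11]{ILP11} K.~Igusa, S.~Liu, C.~Paquette, \emph{A proof of the strong no loop conjecture}, Adv. Math. 228 (2011).

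\bibitem[KY16]{KY16} M.~Kalck, D.~Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016).

\bibitem[Ke11]{Ke11} B.~Keller, \emph{Deformed Calabi-Yau completions}, J. Reine Angew. Math. 654 (2011).

\bibitem[KW23]{KW23} B.~Keller, Y.~Wu, \emph{Relative cluster categories and Higgs categories with infinite-dimensional morphism spaces}, arXiv:2307.12279.

\bibitem[KY11]{KY11} B.~Keller, D.~Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).

\bibitem[KS08]{KS08} M.~Kontsevich, Y.~Soibelman, \emph{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[La09]{La09} D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. Lond. Math. Soc. 98 (2009).

\bibitem[Lad12]{Lad12} S.~Ladkani, \emph{On Jacobian algebras from closed surfaces}, arXiv:1207.3778.

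\bibitem[Lad13]{Lad13} S.~Ladkani, \emph{On cluster algebras from once punctured closed surfaces}, arXiv:1310.4454.

\bibitem[Le69]{Le69} H.~Lenzing, \emph{Nilpotente Elemente in Ringen von endlicher globaler Dimension}, Math. Z. 108 (1969).

\bibitem[Ne92]{Ne92} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[Or04]{Or04} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004).

\bibitem[Pr23]{Pr23} M.~Pressland, \emph{A categorification of acyclic principal coefficient cluster algebras}, Nagoya Math. J. 252 (2023).

\bibitem[Th97]{Th97} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. 105 (1997).

\bibitem[Wa78]{Wa78} F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978).

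\bibitem[Wu23]{Wu23} Y.~Wu, \emph{Relative cluster categories and Higgs categories}, Adv. Math. 424 (2023).

\end{thebibliography}

\end{document}
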